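\documentclass{svjour3}
\usepackage{amsmath,amssymb,algorithm,algorithmic}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\DeclareMathOperator{\fl}{fl}
\DeclareMathOperator{\dist}{dist}
\newtheorem{mylemma}[theorem]{Lemma}
\newtheorem{myremark}[theorem]{Remark}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}
\numberwithin{algorithm}{section}

\title{Wilkinson's Square-Root Rule for Round to Nearest: Error Bounds for Summation and Gaussian Elimination without a Model for Roundoff}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Wilkinson's rule for round to nearest}

\begin{document}
\maketitle

\begin{abstract}
Wilkinson predicted in 1961 that the dimension $n$ in the error bounds for Gaussian elimination can usually be replaced by $\sqrt n$. Existing justifications assume that roundoffs are unbiased random variables. This is true for stochastic rounding, but not for the IEEE default, round to nearest. We prove the rule for round to nearest, with no assumption on the roundoffs. The only randomness is in the inputs, which can be a small perturbation of arbitrary data.

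For partial pivoting with fused multiply-add, unit roundoff $u$ and largest intermediate entry $g$, the entrywise backward error drops from $nug$ to $\sqrt n\,ug$, up to a logarithmic factor, with high probability. It suffices to perturb the entries by $n^{3/4}u^{1/2}\log_2(1/u)\,g$, and the exponent $1/2$ is optimal. In a smaller polynomial range the rule holds for every order of evaluation, with or without fused operations. For summation on any computational tree we recover the probabilistic bound of Hallman and Ipsen, without its higher order terms. For sequential summation of inputs with nonzero mean, the rule holds up to $n\approx u^{-2/3}$ and can fail beyond.
\end{abstract}

\section{Introduction}
We study two computations in IEEE arithmetic with round to nearest: the sum $x_1+\cdots+x_n$, and the factorization $PA=LU$ of an $n\times n$ matrix by Gaussian elimination with partial pivoting. In the worst case, an entry of the backward error $\widehat L\widehat U-PA$ has order $nug$, where $u$ is the unit roundoff and $g$ the largest magnitude encountered. Wilkinson \cite{W61} expected statistical cancellation to reduce the function of $n$ in such bounds to its square root, or less.

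Probabilistic analyses of this rule postulate that roundoffs are random and unbiased \cite{BB85,HI23,HM19,HM20,IZ20}. The usual form of the postulate, mean independence, is a theorem for stochastic rounding \cite{CHM21}. For round to nearest it is false in general. Its use has been criticized \cite{K96}, and recent work treats it as an approximation to be calibrated by experiment \cite{S26}. To our knowledge, Wilkinson's rule has not been proved for elimination in the arithmetic to which it is normally applied.

We give such a proof in the setting of smoothed analysis \cite{SST06}: the arithmetic is deterministic, and the inputs are random with arbitrary means. We begin with summation on a computational tree (Section~\ref{s_sum}), show that products are rounded with little bias (Section~\ref{s_prod}), and then treat Gaussian elimination (Section~\ref{s_ge}). Two examples mark the limits of the rule (Section~\ref{s_limits}).

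\subsection{Contributions}
All upper bounds below are non-asymptotic, and $C$ denotes absolute constants that can change from line to line.

\paragraph{Gaussian elimination}
Suppose the entries of the matrix are independent, with densities at most $1/\sigma$, and each update is one fused multiply-add. Our main result (Theorem~\ref{t_main}) states that with probability at least $1-\delta$,
\[
\max_{i,j}|\widehat L\widehat U-PA|_{ij}\le ug\sqrt n\left(\sqrt{2\ln(2pn^2/\delta)}+C\right)
\quad\text{if}\quad \sigma\ge p\,n^{3/4}\sqrt u\,g,
\]
where $p=\log_2(1/u)$. The factor $\sqrt u$ is necessary (Theorem~\ref{t_lowge}).

\paragraph{Arbitrary order of evaluation}
In a smaller polynomial range, the rule holds however the updates are ordered, blocked or fused (Theorem~\ref{t_all}).

\paragraph{Summation}
Roundoffs to nearest behave like a martingale in \emph{reverse} order (Lemma~\ref{l_rev}). This gives the bound of Hallman and Ipsen \cite{HI23} on any tree, without their model (Theorem~\ref{t_tree}). For sequential summation we find the order of magnitude of $n$ at which bias takes over (Theorems \ref{t_seq} and~\ref{t_lowsum}).

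\paragraph{Relation to earlier work}
Table~\ref{tab} lists the closest error bounds. The near absence of bias in a single rounding of a smooth random variable is classical \cite{Chen,WK08}, and the end of the proof of Theorem~\ref{t_seq} is an argument of that type. Distributions of roundoffs have been computed for small programs with random inputs \cite{CDRS21}, and asymptotic independence has been proved for discretized dynamical systems \cite{DV98}.

Elimination is harder, because about $n^3/3$ roundoffs are functions of only $n^2$ floating point numbers. Our main idea is that a multiplier and an entry of the pivot row are conditionally independent, so their product has nearly uniform low order digits even if neither factor does. This is the principle behind the two-source extractors of Chor and Goldreich \cite{CG88}. We implement it with the large sieve \cite{BI86,G67}.

We do not bound $g$. The growth of entries for random matrices is a separate problem \cite{HT24,SY26,U26}.

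\begin{table}
\centering
\begin{tabular}{l|l|l}
 & Algorithms & Assumption on roundoffs\\ \hline
Higham/Mary \cite{HM19} & sums, LU & independent\\
Higham/Mary \cite{HM20} & sums and products of random data & mean independent\\
Connolly/Higham/Mary \cite{CHM21} & sums, LU & mean independent\\
Hallman/Ipsen \cite{HI23} & sums on trees & mean independent\\
This paper & sums on trees, LU, of random data & none
\end{tabular}
\caption{Error bounds with square-root growth, and what they assume about roundoffs.}\label{tab}
\end{table}

\subsection{Modeling arithmetic and inputs}

\paragraph{Arithmetic}
Let $\mathbb F$ be the binary floating point numbers with precision $p\ge4$ and no overflow or underflow, and let $u=2^{-p}$. The map $\fl$ rounds to nearest, with ties to even. It is nondecreasing, and $|\fl(t)-t|\le u\min(|t|,|\fl(t)|)$.

For a power of two $q$, let $R_q$ round to the nearest multiple of $q$, with ties to even multiples. Let $R_0$ be the identity. Each $R_q$ is nondecreasing and odd, and commutes with translation by $2q$. On the binades $\pm[2^e,2^{e+1}]$ we have $\fl=R_q$ with $q=2^{e+1}u$.

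\paragraph{Inputs}
The inputs are independent real random variables, which are rounded when they are read. We use one of two assumptions.
\begin{itemize}
\item[(A)] Every input has a density bounded by $1/\sigma$.
\item[(B)] Every input has a density whose total variation is at most $2/\sigma$.
\end{itemize}
Assumption (B) implies (A). Both hold for arbitrary data plus independent noise that is uniform on an interval of length $\sigma$, or Gaussian with standard deviation $\sigma$.

\paragraph{Scaling and truncation}
Each proof involves a power of two $M$ that bounds the numbers in the computation. We divide the inputs by $M$, so that the bound becomes $1$ and the densities are at most $\rho\equiv M/\sigma$. Then we replace $\fl$ by
\[
\varphi(t)\equiv\begin{cases}\fl(t),&|t|\le1,\\ t,&|t|>1,\end{cases}
\qquad\text{with error}\quad \epsilon(t)\equiv\varphi(t)-t,\quad |\epsilon(t)|\le u/2 .
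\]
The map $\varphi$ is nondecreasing. The replacement does not change a computation whose rounded results all have magnitude less than $1$.

The set $\B\equiv\{0\}\cup\{\pm2^{-m}:0\le m\le p\}$ has at most $3p$ elements. An interval $I$ of length at least $2u$ that avoids $\B$ lies in one binade or outside $[-1,1]$. Hence there is a single $q\le u$, zero or a power of two, with
\begin{equation}\label{e_grid}
\varphi(t)=R_q(t)\quad\text{and}\quad q/2\le u|t|\qquad\text{on the closure of }I .
\end{equation}

\subsection{Probability theory}
We need a concentration inequality and a criterion for equidistribution.

\begin{mylemma}[Azuma--Hoeffding inequality \cite{H63}]\label{l_azuma}
Let $Z_1,\ldots,Z_n$ be adapted to a filtration $(\mathcal F_k)$ and take values in a fixed interval of length $c$. With probability at least $1-\delta$,
\[
\sum_{k=1}^n\bigl(Z_k-\E[Z_k\mid\mathcal F_{k-1}]\bigr)\le c\sqrt{n\ln(1/\delta)/2}.
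\]
\end{mylemma}

\begin{mylemma}[Erd\H os--Tur\'an inequality \cite{NP73}]\label{l_et}
For a real random variable $T$ and $Q>0$, define the discrepancy modulo $Q$ by $D\equiv\sup_{0\le x\le1}|\Prob(T\bmod Q\le xQ)-x|$. For every integer $H\ge1$,
\[
D\le C\Bigl(\frac1H+\sum_{m=1}^H\frac1m\bigl|\E\,e^{2\pi\mathrm i mT/Q}\bigr|\Bigr).
\]
\end{mylemma}

We also use an elementary fact. If a density has total variation at most $2\rho$, then translating it by $w$, or averaging it over the cells of a grid of width $w$, changes it by at most $2|w|\rho$ in $L^1$. The probability of any event then changes by at most $|w|\rho$.

\section{Summation on a computational tree}\label{s_sum}
We analyze summation with prescribed rounding grids (Lemma~\ref{l_rev}), transfer the result to floating point arithmetic (Theorem~\ref{t_tree}), and extend the range of $n$ for sequential summation (Theorem~\ref{t_seq}).

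A computational tree is a binary tree with the inputs $x_1,\ldots,x_n$ at its leaves. At a vertex $v$ the algorithm rounds a number $\tau_v$ and obtains $\widehat s_v$. At a leaf, $\tau_v$ is the input. At a vertex with children $a$ and $b$, it is $\tau_v=\widehat s_a+\widehat s_b$. We write $s_v$ for the exact sum of the $n_v$ inputs below $v$, and $e_n$ for the error $\widehat s_v-s_v$ at the root.

\subsection{A martingale in reverse order}
A roundoff is often determined by the past. For instance, if $\widehat s_b$ lies on the grid of the result, then the roundoff in $\widehat s_a+\widehat s_b$ is determined by $\widehat s_a$, apart from ties. However, the digits discarded by a rounding do not influence the future. We therefore condition on the future.

\begin{mylemma}\label{l_rev}
Let $Q$ be a power of two. Suppose that $\widehat s_v=R_{q_v}(\tau_v)$ at each vertex, where the fixed number $q_v\le Q/2$ is zero or a power of two. If the residues of the inputs modulo $Q$ are independent and uniform, then each of $e_n$ and $-e_n$ is, with probability at least $1-\delta$, at most
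\[
\sqrt{2\ln(1/\delta)}\Bigl(\sum_v(q_v/2)^2\Bigr)^{1/2}.
\]
\end{mylemma}

\begin{proof}
All roundings commute with translation by $Q$. The roundoffs $\epsilon_v\equiv\widehat s_v-\tau_v$ thus depend only on the residues, and we regard $\tau_v$ and $\widehat s_v$ as elements of $\mathbb R/Q\Z$.

\paragraph{Symmetry}
Call a law \emph{balanced with mesh} $d$, for a power of two $d\le Q/2$, if it is supported on $d\Z$ and invariant under translation by $2d$. Call the uniform law balanced with mesh $0$. Balanced laws are invariant under $t\mapsto-t$. A sum of two independent balanced variables is balanced, with the smaller mesh.

Suppose $\tau_v$ is balanced with mesh $d$. If $q_v\le d$, then $\epsilon_v=0$. Otherwise the law of $\tau_v$ is invariant under translation by $q_v$, and hence under reflection about any $z\in q_v\Z$. This reflection preserves the event $\widehat s_v=z$ and changes the sign of $\epsilon_v$. Moreover, $\widehat s_v$ is balanced with mesh $q_v$. By induction, at every vertex $\epsilon_v$ is symmetric given $\widehat s_v$. Since $|\epsilon_v|\le q_v/2$, for all real $\lambda$,
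\[
\E[e^{\lambda\epsilon_v}\mid\widehat s_v]\le e^{\lambda^2q_v^2/8}.
\]

\paragraph{Accumulation}
Let $T_v$ and $V_v$ be the sums of $\epsilon_w$ and of $q_w^2/8$ over the subtree rooted at $v$. We claim that $\E[e^{\lambda T_v}\mid\widehat s_v]\le e^{\lambda^2V_v}$. For leaves this was just shown. If $v$ has children $a$ and $b$, their subtrees are independent, so by induction
\[
\E[e^{\lambda T_v}\mid\widehat s_a,\widehat s_b]\le e^{\lambda\epsilon_v}e^{\lambda^2(V_a+V_b)}.
\]
Taking the expectation given $\widehat s_v$ proves the claim. At the root $T_v=e_n$, and Chernoff's bound completes the proof.
\end{proof}

\subsection{Bounds for floating point summation}

\begin{theorem}\label{t_tree}
Assume (B). Let the tree have height $h$, let $M$ be a power of two, and let $\eta\equiv20p\,n(h+1)\,uM/\sigma$. With probability at least $1-(\delta+\eta)$, either $\max_v|s_v|\ge M$ or
\[
|e_n|\le u\sqrt{2\ln(2/\delta)}\sqrt{\sum_vs_v^2}.
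\]
\end{theorem}

\begin{proof}
Scale and truncate. Replace each density by its averages over the cells of $2u\Z$, which changes probabilities by at most $2nu\rho$. Given their cells, the inputs are now independent and uniform modulo $Q=2u$.

Let $\bar s_v$ be the sum of the cell midpoints below $v$. Then $|s_v-\bar s_v|\le n_vu$ and $|\tau_v-s_v|\le n_vu$. So $s_v$ and $\tau_v$ both lie in $I_v\equiv[\bar s_v-2n_vu,\bar s_v+2n_vu]$. If $I_v$ meets $\B$, then $\dist(s_v,\B)\le3n_vu$. This has probability at most $18pn_vu\rho$, because $s_v$ has density at most $\rho$. Since $\sum_vn_v\le n(h+1)$, these probabilities and $2nu\rho$ add up to at most $\eta$.

Condition on cells for which no $I_v$ meets $\B$. By \eqref{e_grid}, vertex $v$ applies a fixed map $R_{q_v}$ with $q_v/2\le u|s_v|$, and Lemma~\ref{l_rev} gives the bound. If all $|s_v|<1$, then all $I_v\subset(-1,1)$, and truncation had no effect.
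\end{proof}

\begin{myremark}
Under mean independence, Hallman and Ipsen \cite{HI23} obtain this bound multiplied by a factor that collects higher order terms, and they ask whether such terms can be avoided. Theorem~\ref{t_tree} has none, and its sum includes the leaves only because we round the inputs. The price is that $\eta$ must be small, which limits $n$.
\end{myremark}

For sequential summation, $\widehat s_0=0$ and $\widehat s_k=\fl(\widehat s_{k-1}+\fl(x_k))$, the monotonicity of rounding gives a bound for all $n$.

\begin{theorem}\label{t_seq}
Assume (B), and let $M$ be a power of two. With probability at least $1-\delta$, either $\max_k|\widehat s_k|\ge M$ or sequential summation satisfies
\[
|e_n|\le u\sum_{k=1}^n|x_k|+uM\sqrt{n\ln(2/\delta)/2}+\frac{nu^2M^2}{4\sigma}.
\]
\end{theorem}

\begin{proof}
Scale, and truncate the additions. The numbers $x_k^\pm\equiv x_k\pm u|x_k|$ enclose $\fl(x_k)$. By monotonicity,
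\begin{equation}\label{e_sand}
-u|x_k|+\epsilon(\widehat s_{k-1}+x_k^-)\le\widehat s_k-\widehat s_{k-1}-x_k\le u|x_k|+\epsilon(\widehat s_{k-1}+x_k^+).
\end{equation}
The density of $x_k^\pm$ has total variation at most $2\rho/(1-u)+2u\rho/(1-u^2)\le4\rho$. The function $\epsilon$ has the antiderivative $\Psi$ that equals $-\frac12\dist(t,\mathbb F)^2$ on $[-1,1]$ and zero elsewhere. Since $|\Psi+u^2/16|\le u^2/16$, integration by parts gives $|\E\,\epsilon(s+x_k^\pm)|\le u^2\rho/4$ for every $s$. Sum \eqref{e_sand} over $k$, and apply Lemma~\ref{l_azuma} to each side.
\end{proof}

For inputs from a fixed distribution with nonzero mean, $M$ has order $n$. The square-root term then dominates up to $n\approx u^{-2/3}$.

\section{Rounding of products}\label{s_prod}
The operands in Gaussian elimination are computed numbers, with discrete and irregular distributions. We show that two independent operands need only be spread out for their product to be rounded with little bias (Lemmas \ref{l_sieve} and~\ref{l_bias}). We then show that a chain of rounded additions keeps an input spread out (Lemma~\ref{l_chain}).

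All measures in this section are nonnegative with mass at most $1$. We write
\[
\mu^*(a)\equiv\sup_x\mu([x,x+a]),\qquad \widehat\mu(\xi)\equiv\int e^{\mathrm i\xi x}\mu(dx).
\]
The first lemma is a form of the double large sieve \cite{BI86}. We include a proof by Gallagher's method \cite{G67}.

\begin{mylemma}\label{l_sieve}
Let $\mu$ be supported in $[-1,1]$, and $\nu$ in an interval of length $w$. If $\xi w\ge1$, then
\[
\int|\widehat\nu(\xi x)|^2\mu(dx)\le C\,\xi w\;\mu^*\Bigl(\frac1{\xi w}\Bigr)\,\nu^*\Bigl(\frac1\xi\Bigr).
\]
\end{mylemma}

\begin{proof}
Translate $\nu$ into $[0,w]$. Put $a\equiv1/(\xi w)\le1$ and $F(x)\equiv\widehat\nu(\xi x)$. Write $F(x)=F(x')-\int_x^{x'}F'$ and average over $x'\in[x,x+a]$ to obtain
\[
|F(x)|^2\le\frac2a\int_x^{x+a}\bigl(|F|^2+|aF'|^2\bigr).
\]
Hence $\int|F|^2d\mu\le(2/a)\mu^*(a)\int_{-2}^2(|F|^2+|aF'|^2)$. Both $F$ and $aF'$ have the form $F_c(x)=\int c(y)e^{\mathrm i\xi xy}\nu(dy)$ with $|c|\le1$. For such functions,
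\[
\int_{-2}^2|F_c|^2\le e^2\!\int e^{-x^2/2}|F_c(x)|^2dx
\le C\!\iint e^{-\xi^2(y-y')^2/2}\nu(dy)\nu(dy')\le C\nu^*(1/\xi).
\]
\end{proof}

\begin{mylemma}[Bias of a multiply-add]\label{l_bias}
Let $\rho\ge1$. Let $\mu$ and $\nu$ be supported in $[-1,1]$, with $\mu^*(a),\nu^*(a)\le\rho(a+4u)$ for all $a>0$. For all real $s$ and all $|\gamma|\le u$,
\[
\left|\iint\epsilon\bigl(s-xy+\gamma|xy|\bigr)\,\mu(dx)\nu(dy)\right|\le Cu\,(p^2u\rho^2)^{1/3}.
\]
\end{mylemma}

\begin{proof}
The Fourier estimate is carried out in Appendix~\ref{a_bias}.
\end{proof}

A chain of $k$ roundings can collapse an interval of length about $ku$ to a point. The next lemma shows that this happens only on a small set.

\begin{mylemma}\label{l_chain}
Let $G$ be a composition of $k$ maps of the form $s\mapsto\varphi(s+c)$, and let $b$ have density at most $\rho$. There is a set $\mathcal N$ with $\Prob(b\in\mathcal N)\le6pku\rho$ such that for every interval $I$,
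\[
\Prob\bigl(b\notin\mathcal N,\ G(b)\in I\bigr)\le\rho(|I|+2u).
\]
\end{mylemma}

\begin{proof}
The argument $\tau_m(b)$ of the $m$th rounding is a nondecreasing function of $b$. Let $\mathcal N$ consist of all $b$ with $\tau_m(b)<\beta<\tau_m(b+2u)$ for some $m\le k$ and $\beta\in\B$. For fixed $m$ and $\beta$, any two such points are less than $2u$ apart. Thus $\mathcal N$ has measure at most $6pku$.

If $b\notin\mathcal N$, then induction and \eqref{e_grid} give $\tau_m(b+2u)=\tau_m(b)+2u$ for all $m$, and $G(b+2u)=G(b)+2u$. By monotonicity, distinct points outside $\mathcal N$ in one residue class modulo $2u$ have images at least $2u$ apart. At most $|I|/(2u)+1$ of them are mapped into $I$. Integration over the residue classes shows that $G^{-1}(I)\setminus\mathcal N$ has measure at most $|I|+2u$.
\end{proof}

\section{Gaussian elimination with partial pivoting}\label{s_ge}
We describe a general form of elimination (Algorithm~\ref{alg}) and show that its multipliers are spread out (Lemma~\ref{l_mult}). Then we bound the backward error for the usual order of evaluation (Section~\ref{s_seq}) and for arbitrary orders (Section~\ref{s_all}).

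\begin{algorithm}\caption{General Gaussian elimination with partial pivoting}\label{alg}
\begin{algorithmic}[1]
\REQUIRE Real $n\times n$ matrix $X=(x_{ij})$, $n\ge2$; a computational tree for each pair $(i,j)$
\ENSURE Permutation $P$; unit lower triangular $\widehat L=(l_{ij})$; upper triangular $\widehat U$
\FOR{$j=1:n$}
\STATE $b=$ column $j$ of $X$, with the previous row interchanges applied
\FOR{$i=1:n$}
\STATE $y_i=$ sum of $b_i$ and the products $-l_{ik}y_k$, $1\le k<\min(i,j)$, on tree $(i,j)$
\ENDFOR
\STATE Find the topmost entry of largest magnitude among $y_j,\ldots,y_n$, and interchange its row with row $j$, along with the earlier multipliers
\STATE $\widehat U_{ij}=y_i$ for $i\le j$; \ $l_{ij}=\fl(y_i/y_j)$ for $i>j$, or $l_{ij}=0$ if $y_j=0$
\ENDFOR
\end{algorithmic}
\end{algorithm}

In line 4, the leaf $b_i$ and all additions are rounded. Each product is either rounded or left exact, as prescribed with the tree. An exact product models a fused multiply-add.

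We call the algorithm \emph{sequential} if each sum starts with $b_i$ and adds the products in the order $k=1,2,\ldots$. It then produces the same numbers as textbook elimination. We call it \emph{fused} if no product is rounded. Other trees describe blocked and recursive implementations.

Let $A\equiv\fl(X)$ and $E\equiv\widehat L\widehat U-PA$. Let $g$ be the larger of $\sigma$ and the largest magnitude of a rounded result in line~4. For the sequential algorithm, the latter is Wilkinson's growth factor times $\max|A_{ij}|$. Each entry of $E$ is the sum of the roundoffs in one tree, excluding that of $b_i$. Below the diagonal there is also an error of at most $ug$ from the division. For the fused sequential algorithm this gives the classical bound $|E_{ij}|\le(n-1)ug$.

In the proofs we scale, and replace $\fl$ by $\varphi$ in line~4. Each sum then has error at most $nu$, and $|l_{ij}|\le1$. Unless stated otherwise, we identify rows by their original indices. Let $r_k$ be the $k$th pivot row. A row is \emph{active} after step $k$ if it is none of $r_1,\ldots,r_k$. It is \emph{tame} at step $k$ if, in addition, the $k$th pivot has magnitude at most~$1$.

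\begin{mylemma}\label{l_mult}
Assume (A). Condition on the first $k<n$ columns of $X$ except for $x_{ik}$, and suppose row $i$ is active after step $k-1$. The conditioning determines a row $r\ne i$ such that $r_k\in\{i,r\}$. Let $\mu$ be the conditional law of $l_{ik}$, restricted to the event that row $i$ is tame at step $k$. Then:
\begin{enumerate}
\item $\mu^*(a)\le\rho(a+4nu)$ for all $a>0$.
\item For the sequential algorithm, $\mu^*(a)\le\rho(a+4u)$ for all $a>0$ after removal of a part of mass at most $6pnu\rho$.
\end{enumerate}
\end{mylemma}

\begin{proof}
The pivot candidates in the other active rows do not depend on $x_{ik}$. Let $c_r$, in row $r$, be the best of them, and let $c$ be the candidate in row $i$. If row $i$ is tame, then $|c|\le|c_r|\le1$ and $|c-l_{ik}c_r|\le u$. So $l_{ik}\in I$ confines $c$ to an interval of length at most $|I|+2u$. Since $c$ is within $nu$ of $x_{ik}$ plus a constant, the first claim follows. For the sequential algorithm $c=G(x_{ik})$ with $G$ as in Lemma~\ref{l_chain}, which gives the second claim.
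\end{proof}

\subsection{Sequential evaluation}\label{s_seq}

\begin{theorem}\label{t_main}
Assume (A), let $0<\delta<1$, and put $\kappa\equiv p^2n^{3/2}u\,(g/\sigma)^2$. With probability at least $1-\delta$, either $\kappa>1$ or the fused sequential algorithm satisfies
\[
|E_{ij}|\le ug\left(\sqrt{2n\ln(2pn^2/\delta)}+C\kappa^{1/3}\sqrt n+1\right)\qquad\text{for all }i,j.
\]
For the sequential algorithm with rounded products, the same statement holds with $u(|\widehat L||\widehat U|)_{ij}$ added to the right-hand side.
\end{theorem}

\begin{proof}
Fix a power of two $M>\sigma$, scale and truncate. Fix a row $i$ and a column $j$. Put $\gamma=0$ in the fused case and $\gamma=u$ otherwise.

\paragraph{One update}
Let $k<j$, and suppose row $i$ is active after step $k$. Its $k$th update in column $j$ replaces a value $s$ by an approximation of $s-ly$, where $l=l_{ik}$ and $y=\widehat U_{kj}$. As in \eqref{e_sand}, the error $d_k$ of this update satisfies
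\begin{equation}\label{e_dk}
-\gamma|ly|+\epsilon(s-ly-\gamma|ly|)\le d_k\le\gamma|ly|+\epsilon(s-ly+\gamma|ly|).
\end{equation}
Define $Z_k^\pm\equiv\epsilon(s-ly\pm\gamma|ly|)$ if row $i$ is tame at step $k$ and $|y|\le1$. Otherwise put $Z_k^\pm\equiv0$.

\paragraph{The filtration}
Let $\mathcal F_k$ be generated by the first $k$ columns of $X$ and the entries $x_{ij},x_{r_1j},\ldots,x_{r_kj}$. Then $Z_k^\pm$ is $\mathcal F_k$-measurable. The first $k$ pivots are chosen without reference to column $j$, so the unexposed entries of that column remain independent with their original laws.

\paragraph{The conditional mean}
Condition on $\mathcal F_{k-1}$ and on column $k$ except for $x_{ik}$. If row $i$ is no longer active, then $Z_k^\pm=0$. Otherwise the conditioning determines $s$ and the row $r$ of Lemma~\ref{l_mult}. The two entries $x_{ik}$ and $x_{rj}$ are still independent, with densities at most $\rho$.

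Whether row $i$ is tame, and the value of $l$, depend only on $x_{ik}$. If the row is tame, then $y=G(x_{rj})$ for a fixed map $G$ as in Lemma~\ref{l_chain}. Let $\nu$ be the law of $G(x_{rj})$ restricted to $[-1,1]$. The conditional mean of $Z_k^\pm$ equals
\[
\iint\epsilon(s-ly\pm\gamma|ly|)\,\mu(dl)\nu(dy).
\]
By Lemmas \ref{l_mult} and~\ref{l_chain}, both measures satisfy the hypothesis of Lemma~\ref{l_bias} after removal of mass at most $6pnu\rho$ from each. Therefore
\[
\bigl|\E[Z_k^\pm\mid\mathcal F_{k-1}]\bigr|\le u\theta,\qquad\text{where}\quad\theta\equiv C(p^2u\rho^2)^{1/3}+6pnu\rho .
\]

\paragraph{Accumulation}
By Lemma~\ref{l_azuma} and a union bound, with probability at least $1-\delta/p$, for all $i$ and $j$ and both signs,
\begin{equation}\label{e_acc}
\pm\sum_{k<j}Z_k^\pm\le u\sqrt{n\ln(2pn^2/\delta)/2}+nu\theta .
\end{equation}
There are at most $p$ powers of two in $(\sigma,\sigma u^{-1/2}]$. With probability at least $1-\delta$, \eqref{e_acc} thus holds for all these values of $M$.

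If $\kappa\le1$, one of them satisfies $g<M\le2g$. For this $M$, truncation has no effect, and every update meets the conditions in the definition of $Z_k^\pm$. Moreover $1\le\rho\le2g/\sigma$, so
\[
n\theta\le C\sqrt n\,(\kappa^{1/3}+\kappa)\le C\kappa^{1/3}\sqrt n .
\]
Combine \eqref{e_dk} with \eqref{e_acc}, undo the scaling, and add the division error $ug$.
\end{proof}

\begin{myremark}
Take $X$ uniform on any box of side $\sigma$ in the space of matrices. Theorem~\ref{t_main} says that in \emph{every} such box, the matrices that have $\kappa\le1$ and violate the bound occupy a fraction of at most $\delta$. If $g/\sigma$ has order $\sqrt n$, roughly as observed for Gaussian matrices (see \cite{HT24}), then $\kappa\le1$ allows $n$ up to order $(p^2u)^{-2/5}$.
\end{myremark}

\subsection{Arbitrary order of evaluation}\label{s_all}
With rounded products or general trees, some roundoffs are determined by the past, and we need the reverse martingale of Lemma~\ref{l_rev}. The proof below first separates the digits that determine the rounding grids from those that determine the roundoffs. It then uses monotonicity to compare the actual summands with exactly uniform ones.

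\begin{theorem}\label{t_all}
Assume (B). Let $0<\delta<1$, let $M>\sigma$ be a power of two, and let $\eta\equiv Cp^4n^7u\,(M/\sigma)^3$. For any choice of trees and rounded products in Algorithm~\ref{alg}, with probability at least $1-(\delta+\eta)$, either $g\ge M$ or
\[
\max_{i,j}|E_{ij}|\le CuM\sqrt{n\ln(2n/\delta)}.
\]
\end{theorem}

\begin{proof}
Scale and truncate. We may assume $p^4n^7u\rho^3\le1$. Choose a multiple $w$ of $2u$ with
\[
p^2n^2\rho u\le w\le2p^2n^2\rho u,\qquad\text{so that}\qquad nu\le w\le n^{-2}.
\]
Fix a column $j$, and let $\mathcal P$ be the event that the first $j-1$ pivots have magnitude at most $1$. It suffices to show that the following event has probability at most $\delta/n+Cp^4n^6u\rho^3$: $\mathcal P$ holds, and one of the sums for column $j$ has error larger than $Cu\sqrt{n\ln(2n/\delta)}$. Put $\delta'\equiv\delta/(3n^2)$.

\paragraph{Step 1. Separating coarse and fine digits}
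Condition on the first $j-1$ columns, and index rows by their current positions. Let $b'$ be the permuted column $j$ of $X$. Let $\theta_1,\ldots,\theta_n$ be independent, uniform on $[0,1)$, and independent of $X$. With sums over $k<\min(i,j)$, define recursively
\[
\bar y_i\equiv w\Bigl\lfloor\frac1w\Bigl(b_i'-\sum_kl_{ik}\bar y_k\Bigr)\Bigr\rfloor,
\qquad
b_i\equiv\sum_kl_{ik}y_k+\bar y_i+w\theta_i ,
\]
where $y_i$ is what line~4 computes from the column $b$. The $\bar y_i$ depend only on $X$, and
\begin{equation}\label{e_coarse}
|y_i-\bar y_i-w\theta_i|\le nu,\qquad|y_i-\bar y_i|\le2w,\qquad|b_i-b_i'|\le2nw .
\end{equation}
Given $(b_k',\theta_k)_{k<i}$, the density of $b_i$ arises from that of $b_i'$ by averaging over a grid of width $w$ and translating by $\sum_kl_{ik}(y_k-\bar y_k)$. It is therefore within $2nw\rho$ of the density of $b_i'$ in total variation distance. Coupling one entry at a time shows that the laws of $b$ and $b'$ are within $2n^2w\rho$. This cost is admissible, so we analyze the computation on $b$.

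\paragraph{Step 2. The matrix $X$ determines the grids}
The sum in position $i$ has leaves $t_0=b_i$ and $t_k=-l_{ik}y_k$ for $1\le k<\min(i,j)$. Let $\bar s_v$ be the exact sum below vertex $v$ when these are replaced by $b_i'$ and $-l_{ik}\bar y_k$. By \eqref{e_coarse}, $|\tau_v-\bar s_v|\le W\equiv5nw$. Call $v$ \emph{critical} if $\dist(\bar s_v,\B)\le W$.

If $t_0$ lies below $v$, then $\bar s_v$ equals $b_i'$ plus a function of earlier entries of $b'$. So $v$ is critical with conditional probability at most $6pW\rho$. Otherwise let $k$ be the largest index of a leaf below $v$. Then $\bar s_v$ is within $w$ of $-l_{ik}b_k'$ plus a function of earlier entries. So $v$ is critical with conditional probability at most $3p\min(1,a/|l_{ik}|)$, where $a\equiv4W\rho\ge nu$.

Split the range of $|l|$ into $[0,a]$ and at most $p$ dyadic intervals. The first part of Lemma~\ref{l_mult} gives
\[
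\int\min(1,a/|l|)\,\mu(dl)\le Cp\rho a .
\]
Each tree has fewer than $2n$ vertices. Bound the term for each vertex by the sum over all multipliers of its row, and sum over the rows. On $\mathcal P$, every multiplier comes from a tame row. Hence $\mathcal P$ holds and some vertex is critical with probability at most
\[
Cn^3p^2\rho a\le Cp^4n^6u\rho^3 .
\]
If no vertex is critical, then by \eqref{e_grid} each vertex applies a map $R_{q_v}$ with $q_v\le u$ that depends only on $X$. For exact products $q_v=0$.

\paragraph{Step 3. The products are nearly uniform modulo $2u$}
For $k<j$, let $\nu_k$ be the law of $y_k$ given $X$ and $\theta_1,\ldots,\theta_{k-1}$. By \eqref{e_coarse}, it is supported in an interval of length $3w$, and $\nu_k^*(a)\le(a+2nu)/w$ for all $a>0$. Let $D_k(l)$ be the discrepancy of $-ly$ modulo $2u$ when $y$ has law $\nu_k$.

Let $\mu$ be any measure on $[-1,1]$ of mass at most $1$ that satisfies the first bound in Lemma~\ref{l_mult}. For $\xi=\pi m/u$ with $1\le m\le n$ we have $\xi w\,nu\le\pi$. So Lemma~\ref{l_sieve} gives
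\[
\int|\widehat\nu_k(\xi l)|^2\mu(dl)\le C\rho\,(1+\xi w\,nu)\,\frac{nu}w\le\frac C{p^2n}.
\]
Apply Lemma~\ref{l_et} with $H=n$, the Cauchy--Schwarz inequality, and $\ln n\le p$:
\begin{equation}\label{e_disc}
\int D_k(l)\,\mu(dl)\le C/\sqrt n .
\end{equation}

Now fix a row by its original index $i$. Let $Y_k\equiv D_k(l_{ik})$ if this row is tame at step $k$, and $Y_k\equiv0$ otherwise. The $Y_k\in[0,1]$ are adapted to the filtration $\mathcal H_k$ generated by the first $k$ columns and the variables $x_{r_mj},\theta_m$ for $m\le k$.

Suppose row $i$ is active after step $k-1$. Condition on $\mathcal H_{k-1}$, on column $k$ except for $x_{ik}$, and on $x_{rj}$, with $r$ from Lemma~\ref{l_mult}. If row $i$ is tame, then $r_k=r$, and $\nu_k$ is a measure determined by the conditioning. Thus \eqref{e_disc} gives $\E[Y_k\mid\mathcal H_{k-1}]\le C/\sqrt n$. By Lemma~\ref{l_azuma}, with probability at least $1-n\delta'$, all rows satisfy
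\begin{equation}\label{e_sumD}
\sum_{k<j}Y_k\le C\sqrt n+\sqrt{n\ln(1/\delta')/2}.
\end{equation}

\paragraph{Step 4. Comparison with uniform summands}
Condition on $X$, and suppose that $\mathcal P$ holds and no vertex is critical. Fix a position $i$, and put $m\equiv\min(i,j)-1$ and $D_k\equiv D_k(l_{ik})$. By Step~2, $y_i=\Phi(t_0,\ldots,t_m)$, where $\Phi$ is a summation on fixed grids. In particular, $\Phi$ is nondecreasing in each argument.

For $k=1,\ldots,m$, let $z_k\equiv t_k\bmod2u$, and let $F_k$ be its distribution function given $\theta_1,\ldots,\theta_{k-1}$. With new independent variables $\omega_k$, uniform on $[0,1]$, define
\[
U_k\equiv(1-\omega_k)F_k(z_k-)+\omega_kF_k(z_k),\qquad t_k^\pm\equiv t_k-z_k+2uU_k\pm2uD_k .
\]
The variable $U_k$ is uniform on $[0,1]$ and independent of all earlier $\theta$ and $\omega$. The number $D_k$ is a function of the earlier $\theta$. So for either sign, $t_1^\pm,\ldots,t_m^\pm$ are independent and uniform modulo $2u$. The leaf $t_0$ is uniform modulo $2u$ and independent of them, because $i>m$ and $2u$ divides $w$.

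The definition of discrepancy gives $|2uU_k-z_k|\le2uD_k$, so $t_k\le t_k^+\le t_k+4uD_k$. By monotonicity,
\[
y_i-\sum_{k=0}^mt_k\le\Bigl(\Phi(t_0,t_1^+,\ldots,t_m^+)-t_0-\sum_{k=1}^mt_k^+\Bigr)+4u\sum_{k=1}^mD_k .
\]
By Lemma~\ref{l_rev}, the term in parentheses is at most $u\sqrt{n\ln(1/\delta')}$ with probability at least $1-\delta'$. The last sum is bounded by \eqref{e_sumD}. The $t_k^-$ give the corresponding lower bound. The failure probabilities in Steps 3 and~4 add up to at most $3n\delta'=\delta/n$, as required.
\end{proof}

\section{Limits of the square-root rule}\label{s_limits}
Some restriction on $n$ and $\sigma$ is unavoidable. We show that the threshold $n\approx u^{-2/3}$ in Theorem~\ref{t_seq} is sharp (Theorem~\ref{t_lowsum}), and so is the power of $u$ in Theorem~\ref{t_main} (Theorem~\ref{t_lowge}).

\begin{theorem}\label{t_lowsum}
Let the $x_k$ be independent and uniform on $[0,1/3]$. Let $u\to0$, with $nu^{2/3}\to\infty$ and $nu\to0$. With probability tending to $1$, sequential summation has error $e_n\le-u^2n^3/700$.
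\end{theorem}

\begin{proof}
The deterministic error bound $\mathcal O(n^2u)$ and the law of large numbers give $\max_k|\widehat s_k-k/6|=o(n)$ with probability tending to $1$. As in \eqref{e_sand}, $e_n\le un+\sum_kZ_k$, where $Z_k$ is the roundoff in $\fl(\widehat s_{k-1}+(1+u)x_k)$, and $|Z_k|\le un$. Since $\widehat s_{k-1}\in\mathbb F$, the conditional mean of $Z_k$ is exactly
\[
m_k=-\frac3{2(1+u)}\dist\Bigl(\widehat s_{k-1}+\frac{1+u}3,\ \mathbb F\Bigr)^2\le0 .
\]
For all but $o(n)$ indices, $\widehat s_{k-1}=(1+o(1))k/6$ is large, and $[\widehat s_{k-1},\widehat s_{k-1}+1]$ lies in one binade. Its spacing $q$ satisfies $u\widehat s_{k-1}\le q\le1$. Since $\dist(1/3,q\Z)=q/3$, we get $m_k\le-(1-o(1))u^2k^2/216$ for these indices. Thus $\sum_km_k\le-(1-o(1))u^2n^3/648$.

By Lemma~\ref{l_azuma}, $\sum_k(Z_k-m_k)$ has order at most $un^{3/2}$ in probability. Both this and $un$ are $o(u^2n^3)$.
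\end{proof}

\begin{myremark}
For these data, mean independence predicts an error of order $un^{3/2}$. The prediction fails long before stagnation sets in at $n\approx1/u$. The customary test distribution, uniform on $[0,1]$, hides this bias because its endpoints lie on every grid with $q\le1$.
\end{myremark}

\begin{theorem}\label{t_lowge}
Let $\sigma=\sqrt u/8$ and $2\le n\le1/(9\sqrt u)$. Let the entries of $X$ be independent, uniform on $[5/8,3/4]$ on the diagonal and on $[\sigma,2\sigma]$ elsewhere. Then (B) holds, and the sequential algorithm, fused or not, always has $5/8\le g\le3/4$ and
\[
E_{nn}\ge(n-1)u/256 .
\]
\end{theorem}

\begin{proof}
We view the algorithm as textbook elimination. We claim that no rows are interchanged, the diagonal never changes, and all off-diagonal entries stay in $[\sigma/2,17\sigma/8]$. Initially these entries are at least $15\sigma/16$.

While the claim holds, the multipliers lie in $[\sigma/2,3.7\sigma]$. Each product, rounded or not, is then positive and less than $9\sigma^2<u/2$. Subtracting it leaves a diagonal entry unchanged. An off-diagonal entry does not increase, and it decreases by at most $18\sigma^2$. Since $18n\sigma^2\le\sigma/4$, the claim persists. Finally, $E_{nn}=\sum_{k<n}l_{nk}\widehat U_{kn}\ge(n-1)\sigma^2/4$.
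\end{proof}

Take $n$ to be a small power of $1/u$ in Theorem~\ref{t_lowge}. It follows that no condition of the form $\sigma\ge n^cu^{1/2+\varepsilon}g$, with $\varepsilon>0$, can replace $\kappa\le1$ in Theorem~\ref{t_main}. We do not know the best power of $n$ in $\kappa$. We have not optimized the constants $C$ or the failure probabilities $\eta$, and the range of Theorem~\ref{t_all} is too small for practical dimensions in double precision.

\appendix
\section{Proof of Lemma~\ref{l_bias}}\label{a_bias}
Put $\zeta\equiv(p^2u\rho^2)^{1/3}$. We may assume $\zeta\le1$, because $|\epsilon|\le u/2$. Let $\Lambda$ be the image of $\mu\times\nu$ under $(x,y)\mapsto s-xy+\gamma|xy|$. On each quadrant this map equals $s-(1\pm\gamma)xy$. Apply Lemma~\ref{l_sieve} with $w=2$, and the Cauchy--Schwarz inequality, on each quadrant. For $|\xi|\ge1$ this gives
\begin{equation}\label{e_char}
|\widehat\Lambda(\xi)|\le C\rho\bigl(|\xi|^{-1/2}+u|\xi|^{1/2}\bigr).
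\end{equation}
For $|\xi|<1$ the bound is trivial.

\paragraph{Smoothing}
Let $a\equiv u\zeta$ and $\epsilon_a(t)\equiv\frac1a\int_0^a\epsilon(t+\tau)\,d\tau$. Since $\varphi$ is nondecreasing,
\[
\epsilon_a(t-a)-a/2\le\epsilon(t)\le\epsilon_a(t)+a/2 .
\]
The function $\epsilon_a$ is continuous and has an integrable Fourier transform. Fourier inversion gives
\begin{equation}\label{e_inv}
\Bigl|\int\epsilon\,d\Lambda\Bigr|\le\frac a2+\int|\widehat\epsilon(\xi)|\,\min\Bigl(1,\frac2{a|\xi|}\Bigr)\,|\widehat\Lambda(\xi)|\,d\xi .
\end{equation}

\paragraph{One binade}
Split $\epsilon$ into its restrictions to the binades in $[-1,1]$. There are two binades for each spacing $q=u,u/2,u/4,\ldots$. Each restriction consists of $N=2^{p-1}$ consecutive translates of one tooth. The tooth has length $q$, height $q/2$, integral zero and total variation $2q$. The Fourier transform of the restriction is therefore bounded by
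\[
C\min\bigl(q^3|\xi|,\ q/|\xi|\bigr)\,K(q\xi),\qquad K(\vartheta)\equiv\min\bigl(N,\ 1/|\sin(\vartheta/2)|\bigr).
\]
The integral of $K$ over a period is at most $Cp$.

On $|\xi|\le\pi/q$ the transform is at most $Cq^2$. By \eqref{e_char} and $q\le u$, this range contributes at most $C\rho u\sqrt q$ to \eqref{e_inv}.

On $\bigl|q|\xi|-2\pi m\bigr|\le\pi$, with $m\ge1$, we have $|\widehat\Lambda(\xi)|\le C\rho u\sqrt{m/q}$. The modulus of the transform has integral at most $Cpq/m$ there. This range contributes at most
\[
Cp\rho u\sqrt{q/m}\,\min\bigl(1,\ q/(am)\bigr).
\]
Since $\sum_{m\ge1}m^{-1/2}\min(1,H/m)\le C\sqrt H$ for all $H>0$, the sum over $m$ is at most $Cp\rho uq/\sqrt a$.

\paragraph{All binades}
Summing the geometric series in $q$ gives
\[
\Bigl|\int\epsilon\,d\Lambda\Bigr|\le\frac a2+C\rho u^{3/2}+\frac{Cp\rho u^2}{\sqrt a}\le Cu\zeta ,
\]
where the last step uses $a=u\zeta$ and $p\rho\sqrt u=\zeta^{3/2}$. \qed

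\end{document}
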